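\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\title[Boundary spike-layers in general domains]{Stability and Oscillatory Instability of Boundary Spike-Layers for the Multi-Dimensional Singular Keller--Segel System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Keller--Segel system with logarithmic sensitivity, signal consumption and a prescribed boundary signal has one positive steady state of each mass, which forms a boundary spike-layer when the signal diffusivity $\varepsilon$ is small. In bounded multi-dimensional domains, stability of this layer was known for radial perturbations in a ball. We prove nonlinear exponential stability without symmetry, in every smooth bounded domain of every dimension, for all $\varepsilon$ below a threshold independent of the mass. In mean-convex domains, stability holds for all values of the parameters. When the boundary is connected, we determine the decay rate to leading order as $\varepsilon\to0$. We also show that unconditional stability is false: in every dimension $n\ge3$, the steady state in a spherical shell can have an oscillatory instability.

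A weighted Neumann inverse cancels the coupling between the density and the logarithm of the signal, and leaves a Schr\"odinger form whose potential depends on the domain. We control this potential by a sharp gradient bound in mean-convex domains, and by boundary barriers and compactness in general domains. The unstable eigenvalues come from a limit problem that can be analyzed with Bessel functions.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and outer normal $\nu$. We study the singular Keller--Segel system
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
u_t&=\nabla\cdot(\nabla u-pu\nabla\log w),\\
w_t&=\varepsilon\Delta w-uw,
\end{aligned}
\right.
\qquad x\in\Omega,\ t>0.
\end{equation}
The unknowns are a cell density $u$ and a signal concentration $w$. The constant $p>0$ is the chemotactic sensitivity and $\varepsilon>0$ is the signal diffusivity. The initial data are $(u_0,w_0)$, and the boundary conditions are
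\begin{equation}\label{eq:bc}
(\nabla u-pu\nabla\log w)\cdot\nu=0,\qquad w=b>0\qquad\text{on }\partial\Omega .
\end{equation}
Thus the mass $m=\int_\Omega u\dd x$ is conserved, and the signal is replenished through the boundary.

The logarithmic law goes back to Keller and Segel~\cite{KS}; consumption models are surveyed in~\cite{LW}. For linear sensitivity, boundary-layer steady states were constructed by Lee, Wang and Yang~\cite{LWY}, and local stability was studied by Hong and Wang~\cite{HW} and by Li and Li~\cite{LL}. The logarithmic sensitivity produces a more singular pattern. As $\varepsilon\to0$, the whole mass collects at the boundary.

Carrillo, Li and Wang~\cite{CLW} constructed such spikes on the half-line and proved their stability by means of antiderivatives. Carrillo, Li, Wang and Yang~\cite{CLWY} then showed that \eqref{eq:model}--\eqref{eq:bc} has a unique positive steady state $(U,W)$ of each mass in a general domain, and described its spike-layer profile. Their stability theorem concerns radial solutions in a ball. To our knowledge, stability of the layer under nonradial perturbations has remained open, even in a ball. For a related model with signal-dependent motility, Cheng, Lai and Song~\cite{CLS} obtained stability in general domains of dimension two and three when the signal diffusivity is large, which is the regime without a layer. Chang, Xu and Xu~\cite{CXX} proved that an explicit one-dimensional spike of arbitrary mass, for a model with power-law motility, is stable in the flat half-cylinder $\mathbb R_+\times\mathbb T^2$. Their key device is a weighted Neumann inverse paired with the logarithmic potential of the signal.

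We use that device to settle the stability problem for the layers of~\cite{CLWY}. They are stable in every domain when $\varepsilon$ is small, and in every mean-convex domain for all parameters. Some such hypothesis is necessary, since the steady state in a spherical shell can be unstable even to radial perturbations.

\subsection{Main difficulties and proof strategy}
Write $u=Ue^\rho$, $w=We^q$ and $V=U/\varepsilon$. The argument has four parts.

\medskip
\noindent\emph{1. Large linear coupling.}
The linearized equations for $\rho$ and $q$ are coupled through the coefficient $V$, which is unbounded as $\varepsilon\to0$. Following~\cite{CXX}, we test the density equation with the solution of
\[
-\nabla\cdot(V\nabla z)=V\rho,\qquad \partial_\nu z=0,
\]
and the signal equation with $q$. The coupling terms cancel, and the dissipation that remains is
\[
\int_\Omega V|\rho|^2\dd x+p\int_\Omega\big(|\nabla q|^2+(\Delta\log W)|q|^2\big)\dd x .
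\]
This cancellation is the idea we borrow. The other three parts deal with the geometry of $\Omega$.

\medskip
\noindent\emph{2. The sign of $\Delta\log W$.}
For a flat spike, $\Delta\log W>0$ by an explicit formula. No formula is available in a bounded domain. A maximum principle for a $P$-function, in the tradition of Payne and Stakgold (see~\cite{Sperb}), gives the required sign in mean-convex domains. A variant gives it for thin layers in all planar domains.

\medskip
\noindent\emph{3. General domains.}
In general the potential can be negative, but we prove that it is bounded below uniformly in $\varepsilon$ and $m$. Possible unstable eigenfunctions therefore form a compact family, although the coefficients blow up at $\partial\Omega$. As $\varepsilon\to0$ they converge to a solution of a scalar equation, which a maximum principle excludes. The same limit identifies the decay rate.

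\medskip
\noindent\emph{4. Instability in a shell.}
For small $p$ the signal equation becomes a transport equation along the inward normals. The limiting eigenvalue equation in a shell of small inner radius $\delta$ is, up to logarithmic factors, $e^{\sqrt\lambda}=-1/\delta$. It has nonreal roots in the right half-plane, and we show that they persist for $p>0$. One may read this as a delayed negative feedback. Cells at the inner sphere screen its signal, this drives distant cells outward, and the resulting depletion reaches the inner sphere only after a diffusion time.

\medskip
Section~\ref{sec:prelim} describes the steady state and states the results. Section~\ref{sec:reform} reduces them to spectral statements. The estimates are derived in Section~\ref{sec:apriori}, and the theorems are proved in Sections~\ref{sec:stable} and~\ref{sec:unstable}. Two appendices contain uniform bounds for the profile and for the Neumann inverse.

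\medskip
\noindent\textbf{Notation.}
We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\int$ for $\int_\Omega\dd x$. We set $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_t=\{x\in\Omega:d(x)<t\}$. The sum of the principal curvatures of $\partial\Omega$ is $H$, with $H>0$ for a ball; \emph{mean-convex} means $H\ge0$. Unless stated otherwise, constants $c,C$, and those implicit in $\sim$, depend only on $(\Omega,p)$. We use Hardy's inequality $\|f/d\|\le C\|\nabla f\|$ on $H_0^1(\Omega)$. We also use Kato's inequality $L|f|\ge\re(\bar fLf/|f|)$, in distributions, for elliptic operators $L=a(x)\Delta+\mathbf b(x)\cdot\nabla$ with real coefficients and $a>0$.

\section{Preliminaries and main theorems}\label{sec:prelim}
\subsection{The spike-layer steady state}
Put
\[
\alpha=\frac2p,\qquad c_p=\big(\alpha(\alpha+1)\big)^{1/p}.
\]
For $\delta>0$, let $Z=Z_\delta$ be the unique positive solution of
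\begin{equation}\label{eq:Z}
\Delta Z=Z^{p+1}\ \text{ in }\Omega,\qquad Z=c_p\delta^{-\alpha}\ \text{ on }\partial\Omega .
\end{equation}
By comparison, $Z_\delta$ is decreasing in $\delta$ and does not exceed its boundary value. A positive steady state satisfies $U=\mathrm{const}\cdot W^p$. Hence the steady state of mass $m$ from~\cite{CLWY} is
\begin{equation}\label{eq:steady}
U=\varepsilon V,\qquad V=Z_\delta^p,\qquad W=\frac{b\,\delta^\alpha}{c_p}Z_\delta,
\qquad\text{where }\int Z_\delta^p=\frac m\varepsilon .
\end{equation}
We call $\delta$ the \emph{layer thickness}. It depends on $(\varepsilon,m)$ only through $m/\varepsilon$, and
\begin{equation}\label{eq:thickness}
\delta^2\le\alpha(\alpha+1)|\Omega|\,\varepsilon/m .
\end{equation}
The Keller--Osserman bound~\cite{Keller,Osserman} states that every positive solution of $\Delta Z=Z^{p+1}$ satisfies $Z\le Cd^{-\alpha}$. As $\delta\downarrow0$, therefore, $Z_\delta$ increases to a solution $Z_0$, smoothly on compact subsets of $\Omega$. For $\delta\ge0$ we write $V=Z^p$ and
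\begin{equation}\label{eq:ell}
\ell=\log Z,\qquad \LL=\Delta+2\nabla\ell\cdot\nabla,\qquad\text{so that}\quad \Delta\ell=V-|\nabla\ell|^2 .
\end{equation}
For $\delta>0$ define $\zeta$ by $Z=c_p\zeta^{-\alpha}$. Then $\zeta\ge\delta$, with equality on $\partial\Omega$, and
\begin{equation}\label{eq:zeta}
\zeta\Delta\zeta=(\alpha+1)(|\nabla\zeta|^2-1),\qquad
V=\frac{\alpha(\alpha+1)}{\zeta^2},\qquad
\Delta\ell=\frac{\alpha\,(\alpha+1-\alpha|\nabla\zeta|^2)}{\zeta^2}.
\end{equation}

\subsection{Perturbation variables and the eigenvalue problem}
We use
\begin{equation}\label{eq:variables}
\rho=\log\frac uU,\qquad q=\log\frac wW,\qquad h=\rho-pq .
\end{equation}
The linearized problem, with a spectral parameter $\lambda\in\mathbb C$ and a source $f$, is
\begin{equation}\label{eq:EV}
\left\{
\begin{aligned}
&\lambda V\rho=\nabla\cdot(V\nabla h),\qquad h=\rho-pq,\\
&\varepsilon^{-1}\lambda q-\LL q+V\rho=f,\\
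&\partial_\nu h=q=0\ \text{ on }\partial\Omega,\qquad \textstyle\int V\rho=0 .
\end{aligned}
\right.
\end{equation}
We call $\lambda$ an \emph{eigenvalue} if \eqref{eq:EV} with $f=0$ has a nonzero solution, and we set
\[
\gamma_*=\inf\{-\re\lambda:\lambda\text{ is an eigenvalue}\}.
\]

\subsection{Main theorems}
Fix $s\in(n,\infty)$. Solutions of \eqref{eq:model}--\eqref{eq:bc} are understood to be positive, continuous in time with values in $W^{2,s}(\Omega)$, and continuously differentiable in time with values in $L^s(\Omega)$.

\begin{Thm}\label{thm:stable}
Let $p>0$. There is $\varepsilon_0=\varepsilon_0(\Omega,p)>0$ with the following property. Let $\varepsilon,m,b>0$ and assume one of these conditions:
\begin{enumerate}
\item[(i)] $\varepsilon\le\varepsilon_0$;
\item[(ii)] $\Omega$ is mean-convex;
\item[(iii)] $n=2$ and $\delta H\ge-1$ on $\partial\Omega$.
\end{enumerate}
Then $\gamma_*>0$. For each $\gamma\in(0,\gamma_*)$ there are $\eta,C_*>0$ such that the following holds. If $(u_0,w_0)\in W^{2,s}(\Omega)^2$ satisfies \eqref{eq:bc}, $\int u_0=m$ and $\|(u_0-U,w_0-W)\|_{W^{2,s}}\le\eta$, then \eqref{eq:model}--\eqref{eq:bc} has a unique global solution, and
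\begin{equation}\label{eq:decay}
\|(u-U,w-W)(t)\|_{W^{2,s}}\le C_*e^{-\gamma t}\|(u_0-U,w_0-W)\|_{W^{2,s}},\qquad t\ge0 .
\end{equation}
\end{Thm}

\begin{Thm}\label{thm:rate}
Suppose that $\partial\Omega$ is connected, and fix $p,m,b>0$. Then
\[
\lim_{\varepsilon\to0}\frac{\gamma_*}{\varepsilon}=\Lambda:=\min_{\psi\in H_0^1(\Omega),\ \|\psi\|=1}\int\big(|\nabla\psi|^2+(p+1)Z_0^p|\psi|^2\big).
\]
\end{Thm}

\begin{Thm}\label{thm:unstable}
For every $n\ge3$ there are $\delta\in(0,\frac12)$ and $p_0>0$ with the following property. Let
\[
\Omega=\{x\in\mathbb R^n:\delta<|x|<2-\delta\},\qquad \varepsilon,b>0,\qquad 0<p\le p_0\min\{1,\varepsilon\},
\]
and let $m=\varepsilon\int Z_\delta^p$. Then there is a nonreal eigenvalue with positive real part and a radial eigenfunction. Moreover, \eqref{eq:model}--\eqref{eq:bc} has a nonstationary solution of mass $m$, defined for $t\le0$, that tends to $(U,W)$ in $W^{2,s}$ as $t\to-\infty$. In particular, $(U,W)$ is nonlinearly unstable.
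\end{Thm}

\begin{Rem}
By \eqref{eq:thickness}, condition (iii) holds in any planar domain once $m/\varepsilon$ is large. It also holds for the planar version of the example in Theorem~\ref{thm:unstable}, which is therefore stable for all $p$ and $\varepsilon$. Theorem~\ref{thm:unstable} further shows that $\varepsilon_0$ must depend on $p$.
\end{Rem}

\begin{Rem}
Theorem~\ref{thm:stable} is a local result, and $\eta,C_*$ depend on all the parameters. We do not classify the parameters outside (i)--(iii). In particular, we do not know whether instability can occur in a planar domain.
\end{Rem}

\section{Reformulation of the original problem}\label{sec:reform}
\subsection{The transformed system}
In the variables \eqref{eq:variables} we have $\nabla u-pu\nabla\log w=u\nabla h$ and $\Delta w/w=V+\LL q+|\nabla q|^2$. So \eqref{eq:model}--\eqref{eq:bc} is equivalent to the case $\beta=0$ of
\begin{equation}\label{eq:transformed}
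\left\{
\begin{aligned}
\rho_t&=V^{-1}\nabla\cdot(V\nabla h)+\nabla\rho\cdot\nabla h-\beta\mathcal I,\\
q_t&=\varepsilon\big(\LL q+|\nabla q|^2-V(e^\rho-1)\big),
\end{aligned}
\right.
\qquad \mathcal I=\log\frac{\int Ve^\rho}{\int V},
\end{equation}
with the linear boundary conditions $\partial_\nu h=q=0$. The term with $\beta>0$ serves to remove the zero eigenvalue caused by mass conservation. Multiplying the first equation by $Ve^\rho$ and integrating gives
\begin{equation}\label{eq:mass}
\mathcal I'=-\beta\mathcal I .
\end{equation}
Hence the solutions of mass $m$, for which $\mathcal I=0$, are the same for all $\beta$.

\subsection{Reduction to the spectrum}
We use the principle of linearized stability in the form of~\cite[Theorems 9.1.2 and 9.1.3]{Lunardi}. Let $\mathbb A:D\subset X\to X$ be sectorial and densely defined. Let $\mathbb G:D\to X$ be smooth, with $\mathbb G(0)=0$ and $\mathbb G'(0)=0$. Consider $y'=\mathbb Ay+\mathbb G(y)$.
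\begin{itemize}
\item If $\sup\re\operatorname{spec}\mathbb A<-\gamma<0$, then small data in $D$ generate global solutions, and $\|y(t)\|_D\le Ce^{-\gamma t}\|y(0)\|_D$.
\item If the spectrum in $\{\re\lambda>0\}$ is nonempty and has positive distance from the imaginary axis, then some nontrivial solution on $(-\infty,0]$ tends to $0$ in $D$ as $t\to-\infty$.
\end{itemize}

\begin{Prop}\label{prop:reduction}
Each half-plane $\{\re\lambda\ge-K\}$ contains finitely many eigenvalues. Away from the eigenvalues, \eqref{eq:EV} with $f\in C_c^\infty(\Omega)$ has a unique solution, which is holomorphic in $\lambda$. If no eigenvalue has $\re\lambda\ge0$, the conclusions of Theorem~\ref{thm:stable} hold. If some eigenvalue has $\re\lambda>0$, there is a backward solution as in Theorem~\ref{thm:unstable}.
\end{Prop}
\begin{proof}
Take $y=(h,q)$, $X=L^s(\Omega)^2$ and $D=\{y\in W^{2,s}(\Omega)^2:\partial_\nu h=q=0\text{ on }\partial\Omega\}$. Since $W^{2,s}\subset C^1(\overline\Omega)$, system \eqref{eq:transformed} has the above form. The principal part of $\mathbb A$ is
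\[
(h,q)\mapsto(\Delta h-p\varepsilon\Delta q,\ \varepsilon\Delta q).
\]
We solve its resolvent equation first for $q$ and then for $h$. The $L^s$ resolvent estimates for the Dirichlet and Neumann Laplacians show that it is sectorial. The other terms have lower order, so $\mathbb A$ is sectorial with compact resolvent. The map $\mathbb G$ is locally Lipschitz from $C^1(\overline\Omega)^2$ to $X$. The equation is thus semilinear, and solutions are unique.

If $(\lambda-\mathbb A)y=\varepsilon(-pf,f)$, integration of the equation for $\rho$ against $V$ gives $(\lambda+\beta)\int V\rho=0$. For $\lambda\ne-\beta$ this resolvent equation is therefore equivalent to \eqref{eq:EV}. As $\beta$ is arbitrary, the first two assertions follow. For the third, take $\beta>\gamma$, and note that \eqref{eq:variables} is a smooth change of variables in $W^{2,s}$. For the fourth, take $\beta=1$. By \eqref{eq:mass}, a solution that tends to zero as $t\to-\infty$ has $\mathcal I\equiv0$, so it solves the original problem with mass $m$.
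\end{proof}

\section{A priori estimates}\label{sec:apriori}
In this section $f\in C_c^\infty(\Omega)$. Solutions of \eqref{eq:EV} are then smooth on $\overline\Omega$ by elliptic regularity.

\subsection{The weighted Neumann inverse}
Since $\int V\rho=0$, the problem
\begin{equation}\label{eq:neumann}
-\nabla\cdot(V\nabla z)=V\rho\ \text{ in }\Omega,\qquad\partial_\nu z=0\ \text{ on }\partial\Omega
\end{equation}
has a solution, unique up to a constant. The next lemma is the cancellation of~\cite{CXX}, applied to the whole perturbation.

\begin{Lem}\label{lem:identity}
Every solution of \eqref{eq:EV} satisfies
\begin{equation}\label{eq:identity}
\re\lambda\Big(\int V|\nabla z|^2+\frac p\varepsilon\|q\|^2\Big)+\int V|\rho|^2+p\int\big(|\nabla q|^2+\Delta\ell\,|q|^2\big)=p\re\int f\bar q .
\end{equation}
\end{Lem}
\begin{proof}
Multiply the first equation by $\bar z$ and use \eqref{eq:neumann} on both sides:
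\[
\lambda\int V|\nabla z|^2=-\int V\nabla h\cdot\nabla\bar z=-\int Vh\bar\rho=-\int V|\rho|^2+p\int Vq\bar\rho .
\]
Multiplying the second equation by $\bar q$ gives
\begin{equation}\label{eq:qtest}
\frac\lambda\varepsilon\|q\|^2+\|\nabla q\|^2-2\int\bar q\,\nabla\ell\cdot\nabla q=-\int V\rho\bar q+\int f\bar q .
\end{equation}
Add $p$ times \eqref{eq:qtest} to the preceding identity and take real parts. The coupling terms cancel. Since $q=0$ on $\partial\Omega$, we have $-2\re\int\bar q\,\nabla\ell\cdot\nabla q=\int\Delta\ell\,|q|^2$.
\end{proof}

\subsection{The sign of the potential}
\begin{Lem}\label{lem:sign}
Under condition \textup{(ii)} of Theorem~\ref{thm:stable}, $|\nabla\zeta|^2\le1$. Under condition \textup{(iii)}, $|\nabla\zeta|^2\le1+1/\alpha$. In both cases $\Delta\ell\ge0$ in $\Omega$.
\end{Lem}
\begin{proof}
Let $P=|\nabla\zeta|^2$. Bochner's formula and \eqref{eq:zeta} give
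\begin{equation}\label{eq:bochner}
\tfrac12\Delta P=|\nabla^2\zeta|^2+\frac{\alpha+1}\zeta\nabla\zeta\cdot\nabla P-\frac{P\Delta\zeta}\zeta .
\end{equation}
On $\partial\Omega$ we have $\partial_\nu\zeta=-\sqrt P$ and $\Delta\zeta=\nabla^2\zeta(\nu,\nu)+H\partial_\nu\zeta$, so
\begin{equation}\label{eq:Pboundary}
\partial_\nu P=-2\sqrt P\,\big(\Delta\zeta+H\sqrt P\big).
\end{equation}

\emph{Step 1.} Assume $H\ge0$. Set $G=(P-1)/\zeta^2$, so that $\Delta\zeta=(\alpha+1)\zeta G$, and suppose that $\max G>0$. At a boundary maximum, \eqref{eq:Pboundary} would give
\[
\zeta^2\partial_\nu G=-2\sqrt P\,\big(\alpha\zeta G+H\sqrt P\big)<0,
\]
which is impossible. At an interior maximum,
\[
\nabla P=2\zeta G\nabla\zeta,\qquad\tfrac12\Delta P\le GP+(\alpha+1)\zeta^2G^2 .
\]
The first relation says that $\zeta G$ is an eigenvalue of $\nabla^2\zeta$. Hence \eqref{eq:bochner} yields $\frac12\Delta P\ge\zeta^2G^2+(\alpha+1)GP$. Subtracting, we find $0\ge\alpha G(P-\zeta^2G)=\alpha G$, a contradiction.

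\emph{Step 2.} Assume (iii), and consider a maximum point of $P$ with $P>1$. There $\Delta\zeta>0$. If the point is on the boundary, \eqref{eq:Pboundary} gives $\zeta\Delta\zeta\le-\delta H\sqrt P\le P$. If it is interior, then $\nabla^2\zeta\,\nabla\zeta=0$, and since $n=2$ this implies $|\nabla^2\zeta|^2=(\Delta\zeta)^2$. Now \eqref{eq:bochner} again gives $\zeta\Delta\zeta\le P$. In both cases $(\alpha+1)(P-1)\le P$, that is, $P\le1+1/\alpha$.

The last assertion follows from \eqref{eq:zeta}.
\end{proof}

\subsection{Uniform estimates in general domains}
Let $d_0,\delta_0$ be the constants of Lemma~\ref{lem:profile}, and write $\lambda=\varepsilon\mu$.

\begin{Lem}\label{lem:uniform}
Fix $K\ge0$. Assume either that $\re\mu\ge0$, or that $\re\mu\ge-K$, $\partial\Omega$ is connected, $\delta\le\delta_0$ and $\varepsilon$ is small in terms of $(K,\Omega,p)$. Then every solution of \eqref{eq:EV} satisfies
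\begin{align}
\|\nabla q\|^2+\int V(|\rho|^2+|h|^2)+|\mu|\,\|q\|^2&\le C_K(\|q\|^2+\|f\|^2),\label{eq:uniform}\\
\int V|\nabla h|^2&\le C_K\,\varepsilon|\mu|\,(\|q\|^2+\|f\|^2),\label{eq:flat}
\end{align}
where $C_K$ depends only on $(K,\Omega,p)$.
\end{Lem}
\begin{proof}
We have $\re\lambda\int V|\nabla z|^2\ge-\frac12\int V|\rho|^2$. This is trivial in the first case and follows from Lemma~\ref{lem:inverse} in the second. Since $\Delta\ell\ge-C$ by Lemma~\ref{lem:profile}(b), identity \eqref{eq:identity} bounds $\|\nabla q\|^2+\int V|\rho|^2$. Lemma~\ref{lem:profile}(b) and Hardy's inequality also give
\[
\int(V+|\nabla\ell|^2)|q|^2\le C\|\nabla q\|^2 .
\]
This bounds $\int V|h|^2$ and, through \eqref{eq:qtest}, $|\mu|\|q\|^2$. Finally, testing the first equation with $\bar h$ gives $\int V|\nabla h|^2=-\lambda\int V\rho\bar h$, which proves \eqref{eq:flat}.
\end{proof}

\begin{Lem}\label{lem:limit}
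Consider a sequence of solutions as in Lemma~\ref{lem:uniform}, with $\|q_j\|$ bounded and
\[
\varepsilon_j\to0,\qquad\delta_j\to\delta\in[0,\infty),\qquad\mu_j\to\mu,\qquad f_j\to f\text{ in }L^2 .
\]
Along a subsequence, $q_j\to q$ in $L^2(\Omega)$, where $q\in H_0^1(\Omega)$ solves
\begin{equation}\label{eq:limit}
\mu q-\LL q+V(pq+h_*)=f
\end{equation}
with the coefficients of $Z_\delta$ and a constant $h_*$. If $\delta>0$, then $\int V(pq+h_*)=0$. If $\delta=0$, then $h_*=0$.
\end{Lem}
\begin{proof}
By \eqref{eq:uniform}, $q_j$ is bounded in $H_0^1$. The coefficients converge locally uniformly by Lemma~\ref{lem:profile}(c), and $V>0$. By \eqref{eq:uniform} and \eqref{eq:flat}, a subsequence of $h_j$ converges in $H^1_{\rm loc}$ to a constant $h_*$. This gives \eqref{eq:limit}. If $\delta>0$, the convergence holds up to the boundary and the constraint in \eqref{eq:EV} passes to the limit. If $\delta=0$, Fatou's lemma gives $\int V|h_*|^2<\infty$, whereas $\int V=\infty$ by Lemma~\ref{lem:profile}(a).
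\end{proof}

For $\delta=0$ the drift in $\LL$ is singular at the boundary, and we need a comparison principle for it.

\begin{Lem}\label{lem:collar}
Let $\delta=0$ and $0<d_1\le d_0$. If a real function $y\in H^1(\Omega_{d_1})$ satisfies $\LL y\ge0$ in $\Omega_{d_1}$ and has nonpositive trace on $\partial\Omega_{d_1}$, then $y\le0$.
\end{Lem}
\begin{proof}
We have $y_+\in H_0^1(\Omega_{d_1})$ and $|\nabla\ell|^2+|\Delta\ell|\le Cd^{-2}$. By Hardy's inequality and density, we may test with $y_+$ and integrate by parts:
\[
0\ge\int_{\Omega_{d_1}}\big(|\nabla y_+|^2-2y_+\nabla\ell\cdot\nabla y_+\big)\dd x=\int_{\Omega_{d_1}}\big(|\nabla y_+|^2+\Delta\ell\,y_+^2\big)\dd x .
\]
Since $\Delta\ell\ge0$ in $\Omega_{d_0}$, it follows that $y_+=0$.
\end{proof}

\section{Proof of the stability theorems}\label{sec:stable}
\subsection{Exclusion of unstable eigenvalues}
\begin{proof}[Proof of Theorem~\ref{thm:stable}]
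By Proposition~\ref{prop:reduction}, it suffices to exclude eigenvalues with $\re\lambda\ge0$. In cases (ii) and (iii), Lemmas~\ref{lem:identity} and~\ref{lem:sign} force $\rho=q=0$ for such $\lambda$.

Suppose that no $\varepsilon_0$ as in (i) exists. Then there are $\varepsilon_j\to0$, $\delta_j>0$ and eigenvalues $\varepsilon_j\mu_j$ with $\re\mu_j\ge0$. By \eqref{eq:uniform}, the eigenfunctions have $q_j\ne0$ and the $\mu_j$ are bounded. Normalize $\|q_j\|=1$ and pass to a subsequence with $\mu_j\to\mu$ and $\delta_j\to\delta\in[0,\infty]$.

If $\delta=\infty$, then $\Delta\ell_j\to0$ uniformly by Lemma~\ref{lem:profile}(c). Identity \eqref{eq:identity} gives $\|\nabla q_j\|\to0$, contrary to Poincar\'e's inequality. So $\delta<\infty$, and Lemma~\ref{lem:limit} yields a solution of \eqref{eq:limit} with $f=0$ and $\|q\|=1$. It is smooth in $\Omega$. We claim that
\begin{equation}\label{eq:claim}
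|q|\text{ attains its supremum }M\text{ in }\Omega,\qquad\text{and}\qquad|h_*|<pM .
\end{equation}
If $\delta>0$, then $q$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Hence the maximum is interior, and $|h_*|\le p\int V|q|\big/\int V<pM$. If $\delta=0$, then $h_*=0$, and Kato's inequality gives $\LL|q|\ge0$. Lemma~\ref{lem:collar}, applied to $|q|-\max_{\{d\ge d_0\}}|q|$, now proves \eqref{eq:claim}.

At an interior maximum point of $|q|$ we obtain
\[
0\ge\tfrac12\LL|q|^2\ge\re(\bar q\LL q)\ge M^2\re\mu+VM(pM-|h_*|)>0 .
\]
This contradiction completes the proof.
\end{proof}

\subsection{The decay rate}
\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By \eqref{eq:thickness}, $\delta\to0$ as $\varepsilon\to0$. Let $\mathcal H=-\Delta+(p+1)Z_0^p$, with form domain $H_0^1(\Omega)$. By Hardy's inequality it is self-adjoint with compact resolvent. Its first eigenvalue is $\Lambda$, with an eigenfunction $\psi_1>0$.

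\emph{Step 1.} Let $q\in H_0^1$ solve \eqref{eq:limit} with $\delta=0$, $h_*=0$ and $f\in C_c^\infty(\Omega)$. We claim that $\psi=Z_0q$ satisfies
\begin{equation}\label{eq:psi}
\psi\in H_0^1(\Omega),\qquad(\mathcal H+\mu)\psi=Z_0f .
\end{equation}
The equation follows from $\Delta(Z_0q)=Z_0(\LL q+Vq)$. By Lemma~\ref{lem:profile}(a),
\[
\LL d^{\alpha+1}=(\alpha+1)d^{\alpha-1}\big(-\alpha+O(d)\big).
\]
Choose $d_1$ so small that $\LL d^{\alpha+1}\le0$, $f=0$ and $pV+\re\mu\ge0$ in $\Omega_{d_1}$. Then $\LL|q|\ge0$ there, and Lemma~\ref{lem:collar} gives $|q|\le Ad^{\alpha+1}$ for some $A$. Hence $\psi=O(d)$ and $\Delta\psi=O(1/d)$. Interior gradient estimates show that $\nabla\psi$ is bounded, which proves \eqref{eq:psi}.

\emph{Step 2.} Let $\varepsilon_j\to0$, and let $\varepsilon_j\mu_j$ be eigenvalues with $\re\mu_j\ge-\Lambda$. By \eqref{eq:uniform} the $\mu_j$ are bounded. If $\mu$ is a limit point, Lemma~\ref{lem:limit} and Step~1 show that $-\mu$ is an eigenvalue of $\mathcal H$, so $\mu=-\Lambda$. Thus $\liminf\gamma_*/\varepsilon\ge\Lambda$.

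\emph{Step 3.} Let $\mathcal B$ be a closed disc centered at $-\Lambda$ that contains no other eigenvalue of $-\mathcal H$. Suppose that $\varepsilon_j\mathcal B$ contains no eigenvalue of \eqref{eq:EV}, for some sequence $\varepsilon_j\to0$. Fix a nonzero $f\in C_c^\infty(\Omega)$ with $f\ge0$, and let $q_j(\mu)$, $\mu\in\mathcal B$, be the holomorphic family of solutions of \eqref{eq:EV}.

The norms $\|q_j(\mu)\|$ are uniformly bounded on $\partial\mathcal B$. Otherwise we could normalize, and Lemma~\ref{lem:limit} and Step~1 would give an eigenvalue of $-\mathcal H$ on $\partial\mathcal B$. By the maximum modulus principle, $\|q_j(-\Lambda)\|$ is bounded. In the limit we obtain $\psi\in H_0^1$ with $(\mathcal H-\Lambda)\psi=Z_0f$. This is impossible, because $\int Z_0f\psi_1>0$. As $\mathcal B$ can be arbitrarily small, $\limsup\gamma_*/\varepsilon\le\Lambda$.
\end{proof}

\section{Proof of the instability theorem}\label{sec:unstable}
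Let $n\ge3$, $0<\delta<\frac12$, $I=(\delta,2-\delta)$ and $\Omega=\{x:|x|\in I\}$. We take the steady state whose layer thickness equals the inner radius $\delta$. It is radial by uniqueness. Primes denote derivatives in $r=|x|$.

Put $Q=pq$ and $\omega=r^{n-1}\zeta^{-2}$. By \eqref{eq:zeta} and $\nabla\ell=-\alpha\nabla\zeta/\zeta$, the radial eigenvalue problem for $\re\lambda>0$ reads
\begin{align}
(\omega h')'&=\lambda\omega(h+Q),&h'|_{\partial I}&=0,\label{eq:S}\\
\mathcal MQ+\frac{\lambda\zeta^2}{2\alpha\varepsilon}Q&=-\Big(1+\frac1\alpha\Big)h,&Q|_{\partial I}&=0,\label{eq:T}
\end{align}
where
\[
\mathcal M=-\frac{\zeta^2}{2\alpha}\Big(\partial_r^2+\frac{n-1}r\partial_r\Big)+\zeta\zeta'\partial_r+1+\frac1\alpha .
\]
The constraint in \eqref{eq:EV} follows by integrating \eqref{eq:S}.

By the Lax--Milgram theorem, \eqref{eq:S} defines an operator $S(\lambda):L^2(I)\to H^1(I)$, $Q\mapsto h$. Evaluating \eqref{eq:T} at a maximum of $|Q|^2$ shows that $\|Q\|_\infty\le\|h\|_\infty$. So \eqref{eq:T} defines a contraction $T(\lambda):h\mapsto Q$ on $C(\overline I)$. Both operators are holomorphic in $\{\re\lambda>0\}$. If $1-T(\lambda)S(\lambda)$ has a nontrivial kernel in $L^2(I)$, then $\lambda$ is an eigenvalue.

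\subsection{The limit of weak sensitivity}
Let $\zeta_*(r)=1-|r-1|$ and $\omega_*=r^{n-1}\zeta_*^{-2}$. Let $S_*(\lambda)$ be the solution operator of \eqref{eq:S} with $\omega_*$ in place of $\omega$, and define
\begin{equation}\label{eq:Tstar}
(T_*h)(r)=-\frac1r\int_\delta^rh\dd r\quad(r<1),\qquad
(T_*h)(r)=-\frac1{2-r}\int_r^{2-\delta}h\dd r\quad(r>1).
\end{equation}
On each side of $r=1$, the function $Q=T_*h$ is the solution of $\zeta_*\zeta_*'Q'+Q=-h$ that vanishes on $\partial I$. It may jump at $r=1$.

\begin{Lem}\label{lem:convergence}
Fix $\delta$. As $\alpha\to\infty$ and $\alpha\varepsilon\to\infty$, the compact operators $T(\lambda)S(\lambda)$ converge to $T_*S_*(\lambda)$ in the operator norm of $L^2(I)$, locally uniformly in $\{\re\lambda>0\}$.
\end{Lem}
\begin{proof}
\emph{Step 1.} If $3(\alpha+1)\ge4(n-1)$, then $c_p(2r)^{-\alpha}$ is a subsolution of \eqref{eq:Z}. Hence $\delta\le\zeta\le4$. By \eqref{eq:zeta}, the function $y=\zeta'$ solves
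\[
y'=\frac{\alpha+1}\zeta(y^2-1)-\frac{n-1}r\,y .
\]
Fix $\eta\in(0,1)$. For large $\alpha$ we have $y'\le-\alpha\eta/8$ where $|y|\le1-\eta$, and $y'>0$ where $|y|=1+\eta$. Since $\int_Iy\dd r=0$, the function $y$ has a zero $r_\alpha$. Following $y$ from $r_\alpha$ in both directions, we find that $|y|\le1+\eta$ on $I$ and
\[
|y(r)-\operatorname{sign}(r_\alpha-r)|\le\eta\qquad\text{for }|r-r_\alpha|\ge8/(\alpha\eta).
\]
The identity $\int_Iy\dd r=0$ now forces $r_\alpha\to1$. Thus $\zeta\to\zeta_*$ uniformly, and $\zeta'\to\zeta_*'$ uniformly on compact subsets of $\overline I\setminus\{1\}$. In particular $\omega\to\omega_*$ uniformly, so $S\to S_*$ in norm from $L^2$ to $H^1$.

\emph{Step 2.} Let $h$ be smooth and put $E=T(\lambda)h-T_*h$. Then $E(\delta)=0$ and $|E|\le2\|h\|_\infty$. Fix $r_1\in(\delta,1)$. The function $T_*h$ is smooth on $[\delta,r_1]$, so Step~1 and Kato's inequality give $\mathcal M|E|\le o(1)$ there. For fixed $A>0$ and large $\alpha$ we also have $\mathcal Me^{Ar}\ge0$ on this interval. By comparison,
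\[
|E(r)|\le o(1)+2\|h\|_\infty e^{A(r-r_1)},\qquad\delta\le r\le r_1 .
\]
Since $A$ and $r_1$ are arbitrary, $E\to0$ on $[\delta,1)$. The barrier $e^{-Ar}$ gives the same conclusion on $(1,2-\delta]$. By bounded convergence and density, $T(\lambda)h\to T_*h$ in $L^2$ for every $h\in C(\overline I)$, locally uniformly in $\lambda$.

\emph{Step 3.} Write $TS-T_*S_*=T(S-S_*)+(T-T_*)S_*$. The first term tends to zero in norm by Step~1. The second does so by Step~2, because bounded subsets of $H^1(I)$ are precompact in $C(\overline I)$.
\end{proof}

\subsection{An unstable eigenvalue of the limit problem}
\begin{Lem}\label{lem:root}
For all sufficiently small $\delta$ there is a nonreal $\lambda_0$ with $\re\lambda_0>0$ such that $1-T_*S_*(\lambda_0)$ has a nontrivial kernel.
\end{Lem}
\begin{proof}
In this proof, constants depend only on $n$.

\emph{Step 1. The characteristic function.} Put $a=\omega_*/\zeta_*$. For $\re\lambda>0$, let $J$ be the unique solution of the two Dirichlet problems
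\begin{equation}\label{eq:J}
a\,(J'/a)'=\lambda J\ \text{ on }I\setminus\{1\},\qquad J(1)=1,\qquad J|_{\partial I}=0 .
\end{equation}
On each half of $I$, define $\rho=J'/(\lambda\omega_*)$, and define $h$ by $h'=J/\omega_*$ with $h=\rho$ on $\partial I$. Then $(\zeta_*\rho)'=\zeta_*h'$. The function $Q=\rho-h$ therefore satisfies $(\zeta_*Q)'=-\zeta_*'h$ and vanishes on $\partial I$, so it is given by \eqref{eq:Tstar}. The function $h$ is continuous at $r=1$ exactly when
\[
\mathcal D(\lambda):=\frac{J'(\delta)}{\lambda\omega_*(\delta)}+\int_I\frac J{\omega_*}\dd r-\frac{J'(2-\delta)}{\lambda\omega_*(2-\delta)}=:D_1+D_2+D_3
\]
vanishes. In that case $h=S_*(\lambda)Q$, because the flux $\omega_*h'=J$ is continuous and vanishes on $\partial I$. Thus $Q=T_*S_*(\lambda)Q$, and $Q\ne0$ because $h$ is not constant. It remains to find a zero of the holomorphic function $\mathcal D$.

Set $N=\log(1/\delta)$ and $\sigma=(n-3)/2\ge0$, and write
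\[
\lambda=\kappa^2,\qquad\kappa=k+\xi,\qquad N/2\le k\le2N,\qquad\xi\in\mathbb C,\ |\xi|\le4 .
\]
All limits below are taken as $\delta\to0$, uniformly in $k$ and $\xi$. For small $\delta$ we have $\re\lambda\ge k^2/2$. By Kato's inequality, on each half of $I$,
\begin{equation}\label{eq:Jkato}
a\,(|J|'/a)'\ge\tfrac12k^2|J| .
\end{equation}

\emph{Step 2. The outer boundary term.} Comparison with the solution of \eqref{eq:J} for $\lambda=0$ gives $|J(r)|\le\int_r^{2-\delta}a\dd r\big/\int_1^{2-\delta}a\dd r$ for $r>1$. Since $\int_1^{2-\delta}a\dd r\ge c\delta^{-2}$ and $\omega_*(2-\delta)=\delta\,a(2-\delta)$, we obtain
\begin{equation}\label{eq:D3}
|D_3|\le C\delta/|\lambda| .
\end{equation}

\emph{Step 3. The integral term.} By \eqref{eq:Jkato}, $|J|\le1$. On $|r-1|\le\frac12$ the coefficient $a'/a$ is bounded, so $e^{\pm kr/2}$ are supersolutions of \eqref{eq:Jkato} for large $k$. This gives
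\[
|J(r)|\le e^{-k|r-1|/2}+e^{-k(1/2-|r-1|)/2}\le2e^{-k|r-1|/2}\qquad\text{for }|r-1|\le\tfrac14 .
\]
On the rest of $I$ we have $|J|/\omega_*\le Ce^{-k/8}$. For $r\ge\frac54$ this follows from the maximum principle and $\omega_*\ge1$. For $r\le\frac34$ it follows by comparison with a multiple of $\omega_*=r^{2\sigma}$, which satisfies $(\omega_*'/a)'=0$.

By \eqref{eq:J}, the bounded functions $t\mapsto J(1\pm t/k)$ are precompact in $C^1_{\rm loc}([0,\infty))$. Each limit is a bounded solution of $j''=j$ with $j(0)=1$, hence equals $e^{-t}$. Since $\omega_*(1)=1$ and $\kappa/k\to1$, dominated convergence gives
\begin{equation}\label{eq:D2}
\kappa D_2\to2 .
\end{equation}

\emph{Step 4. The inner boundary term.} For $r<1$, equation \eqref{eq:J} is $J''+(1-2\sigma)J'/r=\kappa^2J$. In terms of modified Bessel functions,
\[
J(r)=\frac{r^\sigma Y(r)}{Y(1)},\qquad Y(r)=K_\sigma(\kappa\delta)I_\sigma(\kappa r)-I_\sigma(\kappa\delta)K_\sigma(\kappa r).
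\]
The Wronskian identity $K_\sigma I_\sigma'-I_\sigma K_\sigma'=1/z$ gives $Y'(\delta)=1/\delta$. Therefore
\[
D_1=\frac1{\kappa^2\delta^{\sigma+1}Y(1)} .
\]
We have $\kappa\to\infty$ and $\kappa\delta\to0$, with $\arg\kappa\to0$. The standard asymptotic formulas~\cite[\S\S10.30, 10.40]{DLMF} give $I_\sigma(\kappa\delta)K_\sigma(\kappa)\to0$ and
\[
I_\sigma(\kappa)=\frac{e^\kappa}{\sqrt{2\pi k}}\,(1+o(1)),\qquad\delta^\sigma K_\sigma(\kappa\delta)=B_k\,(1+o(1)),
\]
where $B_k=2^{\sigma-1}\Gamma(\sigma)k^{-\sigma}$ if $\sigma>0$, and $B_k=N$ if $\sigma=0$. Consequently
\begin{equation}\label{eq:D1}
\kappa D_1=F(k)\,e^{-\xi}(1+o(1)),\qquad F(k)=\sqrt{\frac{2\pi}k}\,\frac{e^{N-k}}{B_k}.
\end{equation}

\emph{Step 5. Conclusion.} Since $F(N/2)\to\infty$ and $F(2N)\to0$, we may choose $k=k_\delta$ with $F(k)=2$. By \eqref{eq:D3}, \eqref{eq:D2} and \eqref{eq:D1},
\[
\kappa\,\mathcal D(\kappa^2)\to2(e^{-\xi}+1)\qquad\text{uniformly for }|\xi|\le4 .
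\]
Hurwitz's theorem provides a zero $\lambda_0=(k_\delta+i\pi+o(1))^2$ of $\mathcal D$. For small $\delta$ it is nonreal and has positive real part.
\end{proof}

\subsection{Persistence of the eigenvalue}
\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Fix $\delta$ and $\lambda_0$ as in Lemma~\ref{lem:root}. The maximum principle gives $\|S_*(1)Q\|_\infty\le\|Q\|_\infty$, and \eqref{eq:Tstar} gives $\|T_*h\|_\infty\le(1-\delta)\|h\|_\infty$. Hence $1-T_*S_*(1)$ is injective. By the analytic Fredholm theorem, there is a closed disc $\mathcal B\subset\{\re\lambda>0\}\setminus\mathbb R$, centered at $\lambda_0$, such that $1-T_*S_*(\lambda)$ is invertible on $\partial\mathcal B$.

Suppose that for some sequence of parameters with $\alpha\to\infty$ and $\alpha\varepsilon\to\infty$, the operator $1-T(\lambda)S(\lambda)$ is invertible throughout $\mathcal B$. By Lemma~\ref{lem:convergence}, the inverses are uniformly bounded on $\partial\mathcal B$. By the maximum modulus principle they are uniformly bounded at $\lambda_0$. Passing to the limit, we find that $1-T_*S_*(\lambda_0)$ is injective, a contradiction.

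So $\mathcal B$ contains an eigenvalue with a radial eigenfunction whenever $\alpha$ and $\alpha\varepsilon$ are both large. Since $\alpha=2/p$, this is the condition $p\le p_0\min\{1,\varepsilon\}$. Proposition~\ref{prop:reduction} supplies the backward solution.
\end{proof}

\appendix
\section{Uniform bounds for the steady profile}
The barriers below are of the kind used for boundary blow-up solutions; compare~\cite{BM}. We need estimates that are uniform in $\delta$.

\begin{Lem}\label{lem:profile}
There are $d_0,\delta_0>0$, depending only on $(\Omega,p)$, such that:
\begin{enumerate}
\item[(a)] For $0\le\delta\le\delta_0$, in $\Omega_{d_0}$,
\[
V\sim(\delta+d)^{-2},\qquad\Big|\nabla\ell+\frac{\alpha\nabla d}{\delta+d}\Big|\le C,\qquad\Delta\ell\ge0 .
\]
\item[(b)] For all $\delta\ge0$, $V+|\nabla\ell|^2\le Cd^{-2}$ and $\Delta\ell\ge-C$ in $\Omega$.
\item[(c)] The pair $(V,\nabla\ell)$ is continuous in $\delta>0$ with values in $C(\overline\Omega)$, and tends to zero uniformly as $\delta\to\infty$. At $\delta=0$ it is continuous with respect to locally uniform convergence.
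\end{enumerate}
\end{Lem}
\begin{proof}
The function $W/b$ has boundary value $1$ and solves $\Delta(W/b)=k(W/b)^{p+1}$, with $k=\alpha(\alpha+1)\delta^{-2}$. By elliptic estimates and uniqueness, it depends continuously on $k\in[0,\infty)$ in $C^1(\overline\Omega)$. It is positive, and equals $1$ for $k=0$. Together with the convergence $Z_\delta\to Z_0$, this proves (c).

For (a), put $R=\delta+d$ and $Z_\pm=c_pR^{-\alpha}(1\pm AR)$. In a collar where $d$ is smooth,
\[
\Delta Z_\pm-\frac{\alpha(\alpha+1)}{R^2}Z_\pm=c_pR^{-\alpha-1}\big[\mp2\alpha A-\alpha\Delta d\pm(1-\alpha)AR\,\Delta d\big].
\]
Fix a small $R_1$ such that the bracket has the sign $\mp$ for $R\le R_1$ and all large $A$. We have $Z_+^p\ge\alpha(\alpha+1)R^{-2}$, and $Z_-^p\le\alpha(\alpha+1)R^{-2}$ where $Z_->0$. Thus, for large $A>1/R_1$, the function $Z_+$ is a supersolution in $\{R<R_1\}$ and $Z_-$ is a subsolution in $\{R<1/A\}$.

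By the Keller--Osserman bound we may fix $A$ so large that $Z\le Z_+$ on $\{R=R_1\}$ for all $\delta\le R_1/2$. For $0<\delta<1/(2A)$, comparison then gives $Z_-\le Z\le Z_+$ in $\{R<1/A\}$. In this set the error $E=Z-c_pR^{-\alpha}$ satisfies
\[
|E|\le CR^{1-\alpha},\qquad|\Delta E|\le CR^{-1-\alpha},\qquad E|_{\partial\Omega}=0 .
\]
For $R(x)\le1/(2A)$, apply the interior and boundary gradient estimates for Poisson's equation in $\Omega\cap B(x,R(x)/2)$, after rescaling to unit size. The rescaled boundaries are uniformly smooth, and we obtain $|\nabla E|\le CR^{-\alpha}$. Hence
\[
V=\frac{\alpha(\alpha+1)}{R^2}(1+O(R)),\qquad\nabla\ell=-\frac{\alpha\nabla d}R+O(1),\qquad\Delta\ell=\frac\alpha{R^2}(1+O(R)),
\]
where the last formula follows from \eqref{eq:ell}. This proves (a) for small $d_0,\delta_0$; the case $\delta=0$ follows by passing to the limit. Finally, (b) follows from (a) when $\delta\le\delta_0$ and $d<d_0$, and from (c) and \eqref{eq:ell} otherwise.
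\end{proof}

\section{A uniform bound for the weighted Neumann inverse}
\begin{Lem}\label{lem:inverse}
If $\partial\Omega$ is connected and $0<\delta\le\delta_0$, the solution of \eqref{eq:neumann} satisfies
\[
\int V|\nabla z|^2\le C\int V|\rho|^2 .
\]
\end{Lem}
\begin{proof}
Use normal coordinates $(y,t)\in\partial\Omega\times(0,d_0)$, in which $V\sim\theta(t):=(\delta+t)^{-2}$. Let $g(t)$ be the average of $z(\cdot,t)$ over $\partial\Omega$. Since $\partial\Omega$ is connected, its Poincar\'e inequality controls $z(\cdot,t)-g(t)$ by the tangential gradient. Since $\theta$ is decreasing,
\[
\theta(t)|g(t)-g(0)|^2\le d_0\int_0^{d_0}\theta|g'|^2\dd t .
\]
These two facts give $\int_{\Omega_{d_0}}V|z-g(0)|^2\dd x\le C\int V|\nabla z|^2$. We have $V\ge c$ in $\Omega$ and $V\le C$ outside $\Omega_{d_0}$, so the ordinary Poincar\'e inequality extends this estimate to all of $\Omega$. The lemma now follows from
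\[
\int V|\nabla z|^2=\int V\rho\,\overline{(z-g(0))}
\]
and the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
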